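\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\YY}{\mathcal Y}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dv}{\operatorname{Div}}

\begin{document}
\title{Divergence, thick groups, and nested square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Behrstock and Dru\c{t}u: for each $n\geq1$, infinitely many quasi-isometry classes contain $CAT(0)$ groups that are thick of order $n$ and have divergence $x^{n+1}$. Our examples are obtained from a direct product by adjoining $n$ nested square roots. The lower bound on their divergence comes from a single parity count in the Cayley tree of a free group.
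\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two quasi-isometry invariants of a finitely generated group. The \emph{divergence} records how long a path between two points must be if it has to go around a large ball. The \emph{order of thickness} records how many rounds of gluing along unbounded sets are needed to assemble the group from pieces of linear divergence. Functions are compared in the customary way: $f\preceq g$ means that $f(x)\leq Cg(Cx+C)+Cx+C$ for some $C$ and all $x$, and $f\asymp g$ means that $f\preceq g\preceq f$.

Gromov expected divergence in non-positive curvature to be linear or exponential \cite{Gro93}. Gersten found $CAT(0)$ groups of quadratic divergence and asked about higher degrees \cite{Ger94a,Ger94b}. Macura \cite{Mac13} and Behrstock--Dru\c{t}u \cite{BD14} showed independently that every degree occurs. Behrstock and Dru\c{t}u also realized every order of thickness, a notion which originates in \cite{BDM09}. Throughout, \emph{thick} has the meaning in which they prove this, namely the strong thickness of \cite[\S4]{BD14}; we recall it in Section~\ref{sec:networks}. Their theorem is the following.

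\begin{thm}[Behrstock--Dru\c{t}u]\label{thm:main}
Let $n\geq1$. There are infinitely many finitely generated groups, no two of them quasi-isometric, each of which
\begin{enumerate}
\item is a $CAT(0)$ group;
\item is thick of order exactly $n$;
\item has divergence $\asymp x^{n+1}$.
\end{enumerate}
\end{thm}

We prove it with the following examples. Let $H$ be the free group on $h_1,\dots,h_{n+1}$, let $m\geq1$, and, with the convention $a_0=1$, put
\begin{equation}\label{eq:pres}
G(n,m)=\bigl\langle\, H\times\Z^m,\ a_1,\dots,a_n \bigm| a_k^2=a_{k-1}h_k\ \text{ for }1\leq k\leq n\,\bigr\rangle .
\end{equation}

Several other constructions are known. Behrstock--Hagen \cite{BeH16} proved a cubical version of Theorem~\ref{thm:main}. Dani--Thomas \cite{DT15} found right-angled Coxeter groups with divergence of each degree, with a shorter argument than Macura's, and Levcovitz \cite{Lev18} gave a general criterion covering their groups. Hagen \cite{Hag19} determined the thickness of polynomially growing free-by-cyclic groups, which include Macura's examples.

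The hard part of such a theorem is the lower bound on divergence. The established method is an induction on the degree: a detour around a ball of radius $r$ is cut into roughly $r$ detours around smaller balls. These smaller detours can leave the subgroup to which the inductive hypothesis refers, so the hypothesis must be strengthened. This leads to the almost detour paths and raised corners of \cite{Mac13}, and to the estimates for pairs of walls in \cite{DT15,Lev18}.

The groups \eqref{eq:pres} make that induction unnecessary. All the square roots lie in one free group $F$, and $G(n,m)=F*_H(H\times\Z^m)$. We push a detour into $F$ once and count its edges modulo $2$. The edges used an odd number of times mark a subgraph of the Cayley tree of $F$, and parity forces this subgraph to branch at least as fast as Pascal's triangle grows. This gives the following explicit estimate, in which $t=a_nh_{n+1}$ and $r,s$ are positive integers.

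\medskip\noindent
\textbf{Proposition \ref{prop:lower}.} \emph{In the Cayley graph of $G(n,m)$, a path from $t^{-s}$ to $t^s$ avoiding $B(1,2r)$ has length at least $2^{-n}\binom{r}{n+1}$.}
\medskip

The proof uses no curvature, walls, disc diagrams or Morse geodesics. It is also indifferent to $m$. We can therefore tell the groups apart by their dimension, which is $m+1$, whereas \cite{BD14} keeps the dimension bounded and appeals to the quasi-isometric classification of graph manifolds \cite{BN08}.

Some of the ingredients are borrowed. Adjoining a square root is, up to index two, the doubling operation of \cite{BD14}. Replacing the excursions of a detour by shortcuts is an idea found in \cite{Mac13}. The parity relation we use is Fox calculus modulo $2$, and the branching rule it produces resembles the automorphism defining the hydra groups \cite{DR13}. The upper bound in Section~\ref{sec:networks} is due to Behrstock--Dru\c{t}u, and its initial case to Dru\c{t}u--Mozes--Sapir \cite{DMS10}. We include a full proof along their lines, shortened by letting all detours run in the ambient space. What is new, as far as we know, is the choice of examples and the argument of Section~\ref{sec:lower}.

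\section{Preliminaries}\label{sec:prelim}

We write $B(o,r)$ for an open ball and $\nn_r(A)$ for an open neighborhood. A subset $A$ of a metric space is \emph{$(\tau,\eta)$--quasi-convex} if each pair of its points is joined by an $(\eta,\eta)$--quasi-geodesic in $\nn_\tau(A)$. It is \emph{$\eta$--path connected} if each pair of its points is joined by a path in $\nn_\eta(A)$.

Fix $0<\delta\leq\frac12$ and $\gamma\geq0$. Our estimates hold for every such choice.

\begin{defn}
Let $X$ be a Cayley graph of an infinite finitely generated group. For vertices $u,v,o$ with $\rho=\dist(o,\{u,v\})>0$, consider the least length of a path from $u$ to $v$ avoiding $B(o,\delta\rho-\gamma)$, taken to be $\infty$ if there is none. The \emph{divergence} $\Dv(x)$ is the supremum of these lengths over all triples with $\dist(u,v)\leq x$.
\end{defn}

For one-ended groups and $\gamma\geq2$, the $\asymp$--class of $\Dv$ does not depend on $\delta$, $\gamma$ or the generating set \cite[\S3]{DMS10}.

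Apart from basic facts on amalgams and ultralimits, we quote two general results. Neither involves divergence or thickness.

\begin{thm}[{\cite[Proposition II.11.17]{BH99}}]\label{thm:glue}
If two groups are fundamental groups of compact non-positively curved spaces, then so is any amalgam of them over an infinite cyclic group.
\end{thm}

\begin{thm}[\cite{Ger93}]\label{thm:cd}
Two quasi-isometric groups that admit finite classifying complexes have the same cohomological dimension.
\end{thm}

We also record two standard properties of amalgams.

\begin{lem}\label{lem:amalgam}
Consider the Cayley graph of $P*_CQ$ for a generating set contained in $P\cup Q$.
\begin{enumerate}
\item If an edge path of length at least $2$ has its endpoints $f,f'$ in $P$ and no other vertex in $P$, then $f^{-1}f'\in C$.
\item If $a\in Q\setminus C$, then every edge path from $P$ to $aP$ has a vertex in $Q$.
\end{enumerate}
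\end{lem}

\begin{proof}
Send a vertex $g$ to the edge of the Bass--Serre tree with endpoints $gP$ and $gQ$. The vertices of a path are sent to edges forming a connected subgraph. In (1), the interior vertices give a connected subgraph that misses the vertex $P$ and contains its neighbors $fQ$ and $f'Q$. Hence $fQ=f'Q$, and $f^{-1}f'\in P\cap Q=C$. In (2), the subgraph contains the distinct neighbors $P$ and $aP$ of the vertex $Q$, so it contains $Q$.
\end{proof}

\section{Divergence and networks}\label{sec:networks}

\subsection{Networks and thickness}
We follow \cite[\S4]{BD14}. Subsets always carry the induced metric.

\begin{defn}
A metric space $Y$ is a \emph{tight network} with respect to a collection $\LL$ of subsets if, for some $\tau$ and $\eta$, the members of $\LL$ are $(\tau,\eta)$--quasi-convex, their $\tau$--neighborhoods cover $Y$, and the following holds.
\begin{itemize}
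\item[(N)] For each $M$ there is $R=R(M)$ such that any $L,L'\in\LL$ meeting a ball $B(y,M)$ are linked by a sequence $L=L_1,\dots,L_q=L'$ in $\LL$, with $q\leq R$, in which every set $\nn_\tau(L_j)\cap\nn_\tau(L_{j+1})$ is unbounded, is $\eta$--path connected, and meets $B(y,R)$.
\end{itemize}
\end{defn}

\begin{rmk}
In \cite{BD14}, condition (N) is written for $M=3\tau$ and applied in geodesic spaces, where the case of general $M$ follows by subdividing a geodesic. We state it for all $M$ because a subset need not be geodesic, and for a discrete subset a single small value of $M$ would say nothing. In such a subset, ``path'' may also be read as ``sequence with uniformly bounded steps''. The proofs below work with either reading.
\end{rmk}

\begin{defn}
A family $\YY$ of metric spaces is \emph{uniformly thick of order at most $0$}, or \emph{uniformly wide}, if
\begin{enumerate}
\item for some $\kappa$, each point of each $Y\in\YY$ is within $\kappa$ of a bi-infinite $(\kappa,\kappa)$--quasi-geodesic in $Y$;
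\item no ultralimit $\lim_\omega(Y_i,y_i,\dist/r_i)$ with $Y_i\in\YY$ and $r_i\to\infty$ has a cut-point.
\end{enumerate}
It is \emph{uniformly thick of order at most $k+1$} if its members are tight networks, with common $\tau$, $\eta$ and $R(\cdot)$, with respect to collections whose union is uniformly thick of order at most $k$.

A space $Y$ is \emph{thick of order at most $k$} if the family $\{Y\}$ is uniformly so, and its \emph{order} is the least such $k$. For a group, these terms refer to a Cayley graph.
\end{defn}

\subsection{Detours near thick subsets}

\begin{lem}\label{lem:detour}
Let $\YY$ be a family of uniformly quasi-convex subsets of a geodesic space $X$, uniformly thick of order at most $k$. For each $K\geq1$ there is $C\geq2$ with the following property. Let $Y\in\YY$, $o\in X$ and $r\geq C$, and let $u,v\in\nn_K(Y)$ have distances to $o$ in $[r,Kr]$. Then $u$ and $v$ are joined in $X\setminus B(o,r/C)$ by a path of length at most $Cr^{k+1}$.
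\end{lem}

\begin{proof}
Let $k=0$, and suppose that for each integer $i\geq2$ the value $C=i$ fails, as witnessed by $Y_i,o_i,r_i,u_i,v_i$. In $\lim_\omega(X,o_i,\dist/r_i)$, the limit $Y_\omega$ of the sets $Y_i$ contains $u_\omega$ and $v_\omega$, and both points differ from $o_\omega$. The set $Y_\omega$ is connected by quasi-convexity and has no cut-point, so $Y_\omega\setminus\{o_\omega\}$ is connected. It therefore contains a sequence $u_\omega=w^0,\dots,w^N=v_\omega$ with
\[
\dist(w^j,w^{j+1})<\tfrac12\dist\bigl(o_\omega,\{w^j,w^{j+1}\}\bigr)\qquad(0\leq j<N),
\]
because being linked by such a sequence is an equivalence relation with open classes. Represent $w^j$ by points $w^j_i\in X$, with $w_i^0=u_i$ and $w_i^N=v_i$, and join consecutive points by geodesics. There is a constant $C$ such that, for $\omega$--almost every $i$, the resulting path has length at most $Cr_i$ and avoids $B(o_i,r_i/C)$. For $i\geq C$ this is a contradiction.

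Now let $k\geq1$, and let $Y$ be a tight network with respect to $\LL$. Implied constants depend only on $K$ and $\YY$. By quasi-convexity, one can go from $u$ to $v$ in $O(r)$ steps of size $O(1)$ through points of $Y$. Each of these points is within $\tau$ of a member of $\LL$. Applying (N) at each step gives $L_0,\dots,L_q\in\LL$ with $q=O(r)$, such that $u$ and $v$ are within $O(1)$ of $L_0$ and $L_q$ respectively, and each set
\[
I_j=\nn_\tau(L_{j-1})\cap\nn_\tau(L_j)\subseteq Y\qquad(1\leq j\leq q)
\]
is unbounded, $\eta$--path connected, and at distance $O(r)$ from $o$.

Take a point of $I_j$ at distance $O(r)$ from $o$. If it lies in $B(o,r)$, move it through $I_j$ in bounded steps until it first leaves this ball. We obtain $y_j\in I_j$ with $r\leq\dist(o,y_j)=O(r)$. Put $y_0=u$ and $y_{q+1}=v$. The inductive hypothesis, with some $K'=O(1)$, applies to $L_j$ and the pair $y_j,y_{j+1}$. Let $C'$ be the constant it provides. For $r\geq C'$, each pair is joined outside $B(o,r/C')$ by a path of length at most $C'r^k$. These $q+1=O(r)$ paths concatenate to the required one.
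\end{proof}

\begin{cor}\label{cor:upper}
A finitely generated group that is thick of order at most $k$ satisfies $\Dv\preceq x^{k+1}$.
\end{cor}

\begin{proof}
Let $X$ be the Cayley graph, and let $C$ be given by Lemma~\ref{lem:detour} for $\YY=\{X\}$ and $K=1$. Take vertices $u,v,o$ with $1\leq\dist(u,v)\leq x$, and put $\rho=\dist(o,\{u,v\})$. We join $u$ to $v$ outside $B(o,\rho/2)$. We may assume that a geodesic $[u,v]$ meets this ball. Then $\rho<x$, and $u,v\in B(o,2x)$.

As the group is infinite, some bi-infinite geodesic passes through $u$. One of its two halves misses $B(o,\rho/2)$. Otherwise $u$ would lie on a geodesic between two points less than $\rho$ apart, while being more than $\rho/2$ from each. Follow this half, for a length at most $(C+2)x$, to a point $u'$ at distance $Cx$ from $o$. Obtain $v'$ from $v$ in the same way. The lemma joins $u'$ to $v'$ outside $B(o,x)$ by a path of length at most $C(Cx)^{k+1}$.
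\end{proof}

\section{Nested square roots and polynomial divergence}\label{sec:groups}

Fix $n,m\geq1$ and write $G=G(n,m)$. Let $X$ be the Cayley graph of $G$ for the generators $h_1,\dots,h_{n+1},a_1,\dots,a_n$ together with a basis of $\Z^m$.

Let $G_k$ be the group obtained by adjoining only the roots $a_1,\dots,a_k$ in \eqref{eq:pres}, so that $G_0=H\times\Z^m$ and $G_n=G$. The exponent sum of $h_k$ is a homomorphism $G_{k-1}\to\Z$, so $a_{k-1}h_k$ has infinite order in $G_{k-1}$. Hence
\begin{equation}\label{eq:tower}
G_k=G_{k-1}*_{\langle a_k^2\rangle}\langle a_k\rangle .
\end{equation}
We denote by $X_k\subseteq X$ the Cayley graph of $G_k$, and by $|\cdot|_k$ its word length.

\subsection{The upper bound on thickness}

\begin{lem}\label{lem:undist}
If $g\in G_{k-1}$, then $|g|_{k-1}\leq2|g|_k$. In particular, each $g\in H$ is a word of length at most $2^n|g|_n$ in $h_1,\dots,h_{n+1}$.
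\end{lem}

\begin{proof}
Put $c=a_{k-1}h_k$, and let $\sigma$ be the involution exchanging the factors of $G_{k-1}\times G_{k-1}$. Since $((c,1)\sigma)^2=(c,c)$, the assignments $g\mapsto(g,g)$ on $G_{k-1}$ and $a_k\mapsto(c,1)\sigma$ define a homomorphism
\[
G_k\to(G_{k-1}\times G_{k-1})\rtimes\langle\sigma\rangle .
\]
Apply it to a shortest word for $g$ and read the first coordinate. Each letter contributes at most two letters, which proves the first assertion. For the second, iterate and then project $G_0$ onto $H$.
\end{proof}

\begin{prop}\label{prop:thick}
The group $G$ is thick of order at most $n$.
\end{prop}

\begin{proof}
We show by induction that $X_k$, with the metric induced from $X$, is thick of order at most $k$. By Lemma~\ref{lem:undist}, this metric is bilipschitz to the path metric of $X_k$.

Every vertex of $X_0$ lies on a translate of one bi-infinite quasi-geodesic. Every asymptotic cone of $X_0$ is homeomorphic to the product of an unbounded real tree with $\R^m$, and so has no cut-point. Thus $X_0$ is wide.

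Let $k\geq1$ and $a=a_k$. The translates $gX_{k-1}$, for $g\in G_k$, are isometric to one another and uniformly quasi-convex in $X_k$, and their $2$--neighborhoods cover $X_k$. Consider the set $I=\nn_2(X_{k-1})\cap\nn_2(aX_{k-1})$ in $X_k$. It contains the line with vertex set $\langle a\rangle$, because $a^2\in G_{k-1}$. Each point of $I$ lies on an edge path of bounded length in $X_k$ from $G_{k-1}$ to $aG_{k-1}$, and this path meets the line by Lemma~\ref{lem:amalgam}(2). So $I$ is unbounded and $\eta$--path connected for some $\eta$.

Two translates meeting $B(y,M)$ are joined by an edge path in $X_k$ whose length and distance from $y$ are bounded in terms of $M$. This path changes translate only along edges $[g,ga]$. At such an edge, the $2$--neighborhoods of the two translates intersect in $gI$, which contains $g$. This proves (N) with $\tau=2$.
\end{proof}

\begin{rmk}
The undistorted subgroups $G_{k-1}$ and $a_kG_{k-1}a_k^{-1}$ intersect in $\langle a_k^2\rangle$ and generate a subgroup of index two in $G_k$. So $G$, like the examples of \cite{BD14}, is also strongly algebraically thick of order at most $n$ in the sense defined there.
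\end{rmk}

\subsection{The lower bound on divergence}\label{sec:lower}

Let $F$ be the group defined by \eqref{eq:pres} with the factor $\Z^m$ left out. The natural map $H\to F$ is injective, since $H$ embeds in $G$. Therefore
\begin{equation}\label{eq:split}
G=F*_H(H\times\Z^m).
\end{equation}
Put $t=a_{n+1}=a_nh_{n+1}$; this element is not among the edge labels of $X$. Solving for the $h_k$ gives
\begin{equation}\label{eq:h}
h_k=a_{k-1}^{-1}a_k^2\quad(1\leq k\leq n),\qquad h_{n+1}=a_n^{-1}a_{n+1},
\end{equation}
so $F$ is free with basis $a_1,\dots,a_{n+1}$. Let $T$ be its Cayley tree for this basis. We say that an edge $[g,ga_k]$ of $T$ has \emph{level} $k$. Each vertex lies on two edges of each level.

\begin{lem}\label{lem:count}
Let $1\leq r\leq s$ be integers, and let $U=\{g\in F:\dist_T(1,g)<r\}$. Let $\mathfrak q$ be an edge path in $X$ from $t^{-s}$ to $t^s$ with all its vertices in $F$. Suppose that every edge of $\mathfrak q$ with an endpoint in $U$ is labelled by one of the $h_k$. Then $\mathfrak q$ has length at least $\binom r{n+1}$.
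\end{lem}

\begin{proof}
The \emph{partner} of an edge $[g,ga_k]$ of $T$ is the edge of $X$ labelled $h_k$ that starts at $ga_{k-1}$. This is a bijection from the edges of $T$ to the $h$--labelled edges with endpoints in $F$. \emph{Mark} an edge of $T$ if $\mathfrak q$ traverses its partner an odd number of times, counting both directions. It suffices to find $\binom r{n+1}$ marked edges.

\smallskip
\emph{Parity.} Following \eqref{eq:h}, replace the partner of $[g,ga_k]$ by the path
\[
ga_{k-1},\quad g,\quad ga_k,\quad ga_k^2
\]
in $T$, omitting the first step if $k=1$ and the last step if $k=n+1$. This turns $\mathfrak q$ into a walk in $T$. Since $T$ is a tree, the edges that this walk crosses an odd number of times are exactly those of the segment $[t^{-s},t^s]$.

An edge of level $n+1$ is crossed only in the replacement of its own partner. So the marked edges of level $n+1$ are those of $[t^{-s},t^s]$. In particular, a vertex of $U$ lies on either two of them or none.

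Now let $g\in U$ and $k\leq n$. The edge $[g,ga_k]$ is crossed an even number of times, and it is not an edge of $\mathfrak q$ itself. It occurs in the replacements of exactly three partners, once in each, namely the partners of
\begin{equation}\label{eq:three}
[ga_k^{-1},g],\qquad[g,ga_k],\qquad[g,ga_{k+1}].
\end{equation}
Hence \emph{an even number of the three edges \eqref{eq:three} are marked.}

\smallskip
\emph{Branching.} Let $e$ be a marked edge of level $k$ at a vertex $g\in U$, and let $l\geq k$ be the highest level of a marked edge at $g$. Both edges of level $l$ at $g$ are marked. We saw this above for $l=n+1$, and for $l\leq n$ it follows from \eqref{eq:three}, because $[g,ga_{l+1}]$ is unmarked. If $l\geq2$, then \eqref{eq:three} at level $l-1$ shows that an edge of level $l-1$ at $g$ is marked as well. So, apart from $e$, the vertex $g$ lies on a marked edge of level at least $k$ and, if $k\geq2$, on a second one of level at least $k-1$.

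\smallskip
\emph{Counting.} Let $N_k(j)$ be the number of marked edges of level at least $k$ that join the spheres of radii $j$ and $j+1$ about $1$ in $T$; thus $N_{n+2}=0$. Distinct edges of $T$ have distinct outer endpoints. Applying the branching rule at these endpoints gives
\[
N_k(j)\geq N_k(j-1)+N_{k+1}(j-1)\qquad(1\leq k\leq n+1,\ 1\leq j<r).
\]
Since $[1,t]$ is marked, $N_{n+1}(0)\geq1$. Pascal's rule now yields $N_k(j)\geq\binom j{n+1-k}$ for $0\leq j<r$. The number of marked edges is therefore at least
\[
\sum_{j=0}^{r-1}N_1(j)\geq\sum_{j=0}^{r-1}\binom jn=\binom r{n+1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
Let $r,s$ be positive integers. A path in $X$ from $t^{-s}$ to $t^s$ avoiding $B(1,2r)$ has length at least $2^{-n}\binom r{n+1}$.
\end{prop}

\begin{proof}
We may assume that it is an edge path. Each of $a_1,\dots,a_{n+1}$ has length at most $2$ in $X$, so the set $U$ of Lemma~\ref{lem:count} lies in $B(1,2r)$. Thus the path avoids $U$, and in particular $s\geq r$.

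Cut the path at its vertices in $F$. A piece of length one is an edge with both endpoints in $F\setminus U$, and we keep it. A longer piece has its endpoints in one left coset of $H$, by \eqref{eq:split} and Lemma~\ref{lem:amalgam}(1). By Lemma~\ref{lem:undist}, we can replace it by a path of $h$--labelled edges that is at most $2^n$ times as long. Lemma~\ref{lem:count} applies to the resulting path.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We show that the groups $G=G(n,m)$, for $m\geq1$, have the required properties.

The group $G_0$ is the fundamental group of the product of a finite graph and a flat $m$--torus. By \eqref{eq:tower} and Theorem~\ref{thm:glue}, $G$ is a $CAT(0)$ group. This is (1).

The exponent sum of $h_{n+1}$ shows that $|t^{\pm s}|_n\geq s$, and clearly $\dist(t^{-s},t^s)\leq4s$. So for large $s$, Proposition~\ref{prop:lower} gives
\[
\Dv(4s)\geq2^{-n}\binom{\lfloor(\delta s-\gamma)/2\rfloor}{n+1}.
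\]
Hence $\Dv\succeq x^{n+1}$. Proposition~\ref{prop:thick} and Corollary~\ref{cor:upper} give $\Dv\preceq x^{n+1}$, which proves (3). If $G$ were thick of order at most $k<n$, the same corollary would give $x^{n+1}\preceq x^{k+1}$, which is false. Together with Proposition~\ref{prop:thick}, this proves (2).

Finally, by \eqref{eq:tower}, a classifying complex for $G_k$ is obtained from one for $G_{k-1}$ by attaching a M\"obius band along its boundary. So $G$ has a finite classifying complex of dimension $m+1$. As $G$ contains $\Z^{m+1}$, its cohomological dimension is exactly $m+1$. By Theorem~\ref{thm:cd}, distinct values of $m$ give groups that are not quasi-isometric.\qed

\end{document}
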